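# A short proof of soliton resolution for the Benjamin–Ono equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short time-dependent proof of the soliton resolution theorem of Gassot, Gérard and Miller, under a weaker decay hypothesis than theirs. A single Duhamel identity for Gérard's explicit formula yields both the solitons and the radiation, directly in norm. The radiation profile is given by a Møller wave operator of the Lax operator. The proof uses no Jost functions, distorted Fourier transform, limiting absorption principle or stationary phase.

## 1. Introduction

Let $D=-i\partial_x$ and $\langle x\rangle=1+|x|$. The Benjamin–Ono equation
$$
\partial_tu-\partial_x|D|u+\partial_x(u^2)=0,\qquad u(0)=u_0, \tag{1}
$$
has the soliton solutions $R_p(x-c_pt)$, where
$$
R_p(y)=\frac{2\operatorname{Im}p}{|y+p|^2},\qquad c_p=\frac1{\operatorname{Im}p},\qquad p\in\mathbb C_+=\{\operatorname{Im}p>0\}.
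$$

**Theorem.** *Let $u_0\in H^1(\mathbb R)$ be real-valued, with $\langle x\rangle^\sigma u_0\in L^2(\mathbb R)$ for some $\sigma>\frac12$. Then there are an integer $N\ge0$, points $p_1,\dots,p_N\in\mathbb C_+$ with $\operatorname{Im}p_1<\dots<\operatorname{Im}p_N$, and real-valued $u_\infty^\pm\in H^1(\mathbb R)$ such that the solution of (1) satisfies*
$$
\lim_{t\to\pm\infty}\Big\|u(t)-\sum_{j=1}^NR_{p_j}(\cdot-c_{p_j}t)-e^{t\partial_x|D|}u_\infty^\pm\Big\|_{H^1}=0 .
$$

We also recover the spectral formulas for $p_j$ and $u_\infty^\pm$ given in [GGM, Theorem 2.1].

### Previous results

Gassot, Gérard and Miller [GGM, Theorem 1.1] proved this conclusion when $u_0,\,xu_0\in H^1$ and $x^2u_0\in\mathbb R+L^2$. Their theorem is contained in the case $\sigma=1$ above; see also their survey [GGM2]. They derive two weak limits from Gérard's explicit formula [G]. The radiation limit takes four sections and an appendix. It requires resolvent bounds averaged in the spectral parameter, expansions of Jost functions and their derivatives, and a series of oscillatory integral estimates.

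Two preprints of Pan and Tian give more general statements. The first [PT1] treats $\langle x\rangle^\beta u_0\in H^s$ with $\beta>\frac12$ and $s>-\frac12$, using limiting absorption and distorted Fourier analysis. The second [PT2] treats $H^s\cap L^1$ data with infinitely many solitons, using distorted Fourier analysis and averaged resolvent estimates.

Gassot and Gérard [GG] treat infinite multisolitons without radiation. Badreddine, Killip and Vişan [BKV] obtain asymptotics in moving windows for all $L^2$ data. For the related Calogero–Moser model, see Chen [C2] and the elementary small-data argument of [KLMV].

### What is new

The contribution is the proof. We claim no new range of data in view of [PT1, PT2], and we do not treat their rough or merely integrable data.

The explicit formula reads $\Pi u(t)=\Omega_t\Pi u_0$, where $\Pi$ is the Hardy projection and $\Omega_t$ is a linear contraction depending on $u_0$. Instead of analysing $\Omega_t\Pi u_0$, we compare $\Omega_t$ with the free flow on a smooth test vector $g$.

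Duhamel's formula produces Cook's integral for the wave operator $W_\pm g$, plus one term caused by the slowly decaying tail of $\Pi$. That term can be computed exactly. It is the pointwise product
$$
-\,\Pi u(t)\cdot e^{itD^2}D^{-1}g ,
$$
which is $O(|t|^{-1/2})$ in $L^2$ by the free dispersive estimate. This computation (Proposition 7) replaces Sections 5–8 and the appendix of [GGM]. To my knowledge it is new.

Besides textbook functional analysis, the proof of the Theorem quotes only well-posedness, one conservation law and the explicit formula. No result of [GGM] is used. The spectral facts we need are proved in Section 4, and borrowed ideas are credited where they occur.

## 2. Notation and quoted facts

We may assume $\frac12<\sigma\le1$. We write $\|\cdot\|$ for the $L^2$ norm, $\langle f,g\rangle=\int f\bar g$, and $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$.

Let $\Pi$ be the orthogonal projection onto $L^2_+=\{f\in L^2:\operatorname{supp}\hat f\subset[0,\infty)\}$. Elements of $L^2_+$ are identified with their holomorphic extensions to $\mathbb C_+$. Put $H^1_+=H^1\cap L^2_+$.

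For real $v\in H^1$ let $T_vf=\Pi(vf)$. The Lax operator $L_v=D-T_v$ is self-adjoint and bounded below on $L^2_+$, with domain $H^1_+$. We abbreviate $T=T_{u_0}$ and $L=L_{u_0}$. The space
$$
\mathcal C=\{g:\hat g\in C_c^\infty(0,\infty)\}
$$
is dense in $H^1_+$, so it is a core for $L$.

For $\eta\ge0$ let $S_\eta f=\Pi(e^{-i\eta x}f)$, so that $\widehat{S_\eta f}(\xi)=\hat f(\xi+\eta)$ for $\xi>0$. This semigroup on $L^2_+$ has generator $-iX^*$, where
$$
\widehat{X^*f}=i\hat f\,'\ \text{ on }(0,\infty),\qquad \operatorname{Dom}X^*=\{f\in L^2_+:\hat f\in H^1(0,\infty)\}.
$$
Set $I_+f=\hat f(0^+)$ when this limit exists. For $g\in\mathcal C$ we have $X^*g=xg$ and $I_+g=0$.

For $t\in\mathbb R$ define
$$
A=A_t=e^{-itD^2}X^*e^{itD^2}+2tT,\qquad \operatorname{Dom}A=e^{-itD^2}\operatorname{Dom}X^* .
$$
This domain contains $\operatorname{Dom}X^*\cap H^1_+$, on which $A=X^*-2tL$. Integration by parts in $\xi$ gives
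$$
\operatorname{Im}\langle Ak,k\rangle=-\frac{|I_+k|^2}{4\pi},\qquad k\in\operatorname{Dom}A. \tag{2}
$$
In particular, $I_+$ is continuous for the graph norm of $A$.

The operator $-iA$ is a bounded perturbation of a generator, so it generates a strongly continuous semigroup $Z(\eta)$. By (2),
$$
\frac d{d\eta}\|Z(\eta)f\|^2=-\frac1{2\pi}|I_+Z(\eta)f|^2,\qquad f\in\operatorname{Dom}A. \tag{3}
$$
Thus $Z$ is contractive, and $(A-z)^{-1}=i\int_0^\infty e^{i\eta z}Z(\eta)\,d\eta$ for $z\in\mathbb C_+$. For each such $z$,
$$
\Omega_tf(z):=\frac1{2\pi i}\,I_+\big((A-z)^{-1}f\big) \tag{4}
$$
is a bounded linear functional of $f\in L^2_+$.

We quote three published facts about (1), for real $u_0\in H^1$.

* **(F1) Well-posedness** [T, KLV]. Equation (1) is globally well-posed in $H^1$, and $\sup_t\|u(t)\|_{H^1}<\infty$.
* **(F2) Conservation law** [KLV]; see also [S]. For all large $\kappa$, the quantity $\langle(L_{u(t)}+\kappa)^{-1}\Pi u(t),\Pi u(t)\rangle$ is independent of $t$. Equivalently, the spectral measure $\mu$ of $L_{u(t)}$ for the vector $\Pi u(t)$ is independent of $t$.
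* **(F3) Explicit formula** [G]; see also [C1]. For all $t\in\mathbb R$, $\Pi u(t)=\Omega_t\Pi u_0$.

The identities (F2) and (F3) pass from smooth data to $H^1$ data by continuity.

## 3. Three properties of $\Omega_t$

The first property appears in [GGM] with a different proof.

**Lemma 1.** *$\Omega_t$ is a contraction on $L^2_+$.*

*Proof.* For $f\in\operatorname{Dom}A$, the formula for the resolvent gives
$$
\Omega_tf(z)=\frac1{2\pi}\int_0^\infty e^{i\eta z}\,I_+Z(\eta)f\,d\eta .
$$
By Plancherel and (3), $\|\Omega_tf\|^2=\frac1{2\pi}\int_0^\infty|I_+Z(\eta)f|^2d\eta\le\|f\|^2$. The general case follows by density. ∎

Definition (4) says that
$$
\Omega_t(Ak)(z)-z\,\Omega_tk(z)=\frac{I_+k}{2\pi i},\qquad k\in\operatorname{Dom}A. \tag{5}
$$
The other two properties follow from this identity.

**Lemma 2 (Duhamel identity).** *Let $k\in C^1([0,\infty);L^2_+)\cap C([0,\infty);\operatorname{Dom}A)$, with $\|k\|+\|k'\|+\|Ak\|$ decaying exponentially. Then, in $L^2_+$,*
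$$
\Omega_t\big(k(0)\big)=\frac1{2\pi}\int_0^\infty e^{i\eta x}\,I_+k(\eta)\,d\eta-\int_0^\infty e^{i\eta x}\,\Omega_t\big(k'(\eta)+iAk(\eta)\big)\,d\eta .
$$

*Proof.* For $z\in\mathbb C_+$, (5) gives
$$
\frac d{d\eta}\Big[e^{i\eta z}\,\Omega_tk(z)\Big]=e^{i\eta z}\Big[\Omega_t(k'+iAk)(z)-\frac{I_+k}{2\pi}\Big].
$$
Integrate over $\eta\in(0,\infty)$. ∎

The next lemma says that $-2L$ is the asymptotic velocity. A velocity observable is also used in [PT1].

**Lemma 3.** *For all $s\in\mathbb R$ and $f\in L^2_+$,*
$$
\big\|e^{isx/2t}\,\Omega_tf-\Omega_te^{-isL}f\big\|\to0\qquad\text{as }|t|\to\infty .
$$

*Proof.* For bounded continuous $F$, put $\Delta_t(F)=F(-x/2t)\,\Omega_t-\Omega_tF(L)$. This operator maps $L^2_+$ to $L^2$ with norm at most $2\|F\|_\infty$, and
$$
\Delta_t(FG)=F(-x/2t)\,\Delta_t(G)+\Delta_t(F)\,G(L). \tag{6}
$$
Let $G(\lambda)=(\lambda\pm i)^{-1}$ and $g\in\mathcal C$. By (5), $x\,\Omega_tg=\Omega_t(xg-2tLg)$. Hence
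$$
\Delta_t(G)(L\pm i)g=\frac1{2t}\,G(-x/2t)\,\Omega_t(xg)\to0 .
$$
Since $(L\pm i)\mathcal C$ is dense, $\Delta_t(G)\to0$ strongly. By (6) and Stone–Weierstrass, $\Delta_t(F)\to0$ strongly for every $F\in C_0(\mathbb R)$.

Now take $F(\lambda)=e^{-is\lambda}$. Since $FG\in C_0(\mathbb R)$, (6) shows that $\Delta_t(F)\to0$ on the range of $G(L)$, which is dense. ∎

## 4. The Lax operator

This section concerns only the fixed operator $L$, and its methods are standard.

The first lemma is essentially due to Wu [W]. For the inclusion $\varphi\in\operatorname{Dom}X^*$ without moment assumptions, see [GG, BKV]. Difference quotients are used in a similar way in [GH].

**Lemma 4.**

(a) *The spectral subspace of $L$ for $(-\infty,0)$ is finite-dimensional.*

(b) *$\Pi u_0\perp\ker L$.*

(c) *Let $L\varphi=\lambda\varphi$ with $\lambda\ne0$ and $\|\varphi\|=1$. Then $\lambda$ is negative and simple, and $\varphi\in\operatorname{Dom}X^*$. With $p=-\langle X^*\varphi,\varphi\rangle$,*
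$$
\langle\Pi u_0,\varphi\rangle\,I_+\varphi=2\pi,\qquad \operatorname{Im}p=\frac1{2|\lambda|}. \tag{7}
$$

*Proof.* (a) Define $K:L^2(0,\infty)\to L^2(\mathbb R)$ by
$$
Kv(x)=\frac{|u_0(x)|^{1/2}}{2\pi}\int_0^\infty\big(e^{ix\xi}-\mathbf 1_{\xi<1}\big)\,\xi^{-1/2}\,v(\xi)\,d\xi .
$$
For $R\geq1$, the part $\xi<R$ is Hilbert–Schmidt, because $\int|u_0|\log(2+|x|)\,dx<\infty$. The part $\xi>R$ has norm $O(R^{-1/2})$, because $u_0$ is bounded. So $K$ is compact.

If $f\in H^1_+$ satisfies $\int_0^1\hat f=0$, and $v=\xi^{1/2}\hat f$, then $Kv=|u_0|^{1/2}f$. Therefore
$$
\langle Lf,f\rangle\ge\frac1{2\pi}\|v\|^2-\|Kv\|^2 .
$$
By compactness of $K$, the form of $L$ is nonnegative on a subspace of finite codimension in $H^1_+$. This proves (a).

(b) If $L\varphi=\lambda\varphi$, then for $\xi>0$,
$$
(\xi-\lambda)\hat\varphi(\xi)=\widehat{u_0\varphi}(\xi)=\frac1{2\pi}\int_0^\infty\hat u_0(\xi-\zeta)\hat\varphi(\zeta)\,d\zeta. \tag{8}
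$$
The right side is continuous and equals $\langle\varphi,\Pi u_0\rangle$ at $\xi=0$. If $\lambda=0$, this value must vanish, since $\hat\varphi\in L^2$.

(c) By (8), $I_+\varphi$ exists and $-\lambda I_+\varphi=\langle\varphi,\Pi u_0\rangle$. Put $d_\eta=(S_\eta\varphi-\varphi)/\eta$. Replace $\xi$ by $\xi+\eta$ in (8) and split the integral at $\zeta=\eta$. This gives
$$
(L-\lambda)d_\eta=-S_\eta\varphi+\frac1{2\pi\eta}\int_0^\eta\hat\varphi(\zeta)\,S_{\eta-\zeta}\Pi u_0\,d\zeta\ \longrightarrow\ -\varphi+\frac{I_+\varphi}{2\pi}\,\Pi u_0 \tag{9}
$$
in $L^2$ as $\eta\downarrow0$. The left side is orthogonal to $\varphi$, so
$$
2\pi=\langle\Pi u_0,\varphi\rangle\,I_+\varphi=-\lambda\,|I_+\varphi|^2 .
$$
Hence $\lambda<0$. Also $I_+$ is injective on the eigenspace, so $\lambda$ is simple.

By (a), $\lambda$ is isolated, so (9) gives $d_\eta=a_\eta\varphi+O_{L^2}(1)$ with scalars $a_\eta$. Choose $g\in\mathcal C$ with $\langle\varphi,g\rangle\ne0$. Since
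$$
|\langle d_\eta,g\rangle|=\eta^{-1}\big|\langle\varphi,(e^{i\eta x}-1)g\rangle\big|\le\|xg\|,
$$
the $a_\eta$ are bounded. The difference quotients of $\hat\varphi$ are thus bounded in $L^2(0,\infty)$, which means $\varphi\in\operatorname{Dom}X^*$. Finally, (2) with $t=0$ gives $\operatorname{Im}p=|I_+\varphi|^2/4\pi=1/(2|\lambda|)$. ∎

Next we apply the methods of Cook [Co] and Enss [E]. They are especially simple here because the free group is translation: $e^{isD}g=g(\cdot+s)$.

**Lemma 5.** *The strong limits $W_\pm=\lim_{s\to\pm\infty}e^{-isL}e^{isD}$ exist on $L^2_+$. They are isometries, satisfy $e^{isL}W_\pm=W_\pm e^{isD}$, and for $g\in\mathcal C$ are given by the absolutely convergent integral*
$$
W_\pm g=g+i\int_0^{\pm\infty}e^{-isL}\,\Pi\big[u_0\,g(\cdot+s)\big]\,ds. \tag{10}
$$
*The range of each of them is the orthogonal complement of the eigenvectors of $L$.*

*Proof. Existence.* Let $w_\pm(x)=\langle\max(\pm x,0)\rangle^\sigma$. For $s\ge0$ we have $\langle s\rangle^\sigma\le\langle x\rangle^\sigma w_\pm(x\pm s)$. By Fubini,
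$$
\int_0^\infty\langle s\rangle^{2\sigma}\|u_0\,g(\cdot\pm s)\|^2\,ds\le\|\langle x\rangle^\sigma u_0\|^2\,\|w_\pm g\|^2 .
$$
By Cauchy–Schwarz, for $R\ge0$,
$$
\int_R^\infty\|u_0\,g(\cdot\pm s)\|\,ds\le C\langle R\rangle^{\frac12-\sigma}\|w_\pm g\|. \tag{11}
$$
We also have $\frac d{ds}e^{-isL}e^{isD}g=ie^{-isL}\,\Pi[u_0\,g(\cdot+s)]$. So the limit exists, and (10) holds, for every $g\in L^2_+$ with $w_\pm g\in L^2$. By density the limit exists on $L^2_+$.

The isometry and intertwining properties follow from the definition. Since $D$ has no eigenvectors, $W_\pm^*$ annihilates every eigenvector of $L$.

*Completeness.* We treat $W_+$; for $W_-$, exchange the signs. Let $f$ be orthogonal to $\operatorname{Ran}W_+$ and to all eigenvectors of $L$. We must show that $f=0$.

The RAGE theorem [RS] states that $\frac1R\int_0^R\|Be^{isL}f\|^2ds\to0$ as $R\to\infty$, for every compact $B$. Taking $B$ injective, we find $s_n\to+\infty$ such that $f_n:=e^{is_nL}f\rightharpoonup0$.

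Fix a real $\chi\in C_c^\infty(0,\infty)$ and write
$$
\chi(D)=P_++P_-,\qquad P_\pm h(x)=\int_{\mp y>0}\check\chi(x-y)\,h(y)\,dy ,
$$
where $\check\chi$ is the inverse Fourier transform of $\chi$. Both $P_\pm$ map into $L^2_+$. On the domain of integration $w_\pm(x)\le\langle x-y\rangle^\sigma$, so $\|w_\pm P_\pm f_n\|$ is bounded by Young's inequality. Moreover, $P_\pm f_n\to0$ pointwise and boundedly.

Apply (10) to $P_\pm f_n$, using dominated convergence for $|s|\le R$ and (11) for $|s|>R$. We obtain
$$
\|(W_\pm-1)P_\pm f_n\|\to0 .
$$

The operators $(L\pm i)^{-1}-(D\pm i)^{-1}=(L\pm i)^{-1}T(D\pm i)^{-1}$ are Hilbert–Schmidt, since $u_0\in L^2$. By Stone–Weierstrass, $\chi(L)-\chi(D)$ is compact. Therefore
$$
\langle\chi(L)f,f\rangle=\langle\chi(L)f_n,f_n\rangle=\langle P_+f_n,W_+^*f_n\rangle+\langle P_-f_n,W_-^*f_n\rangle+o(1).
$$
Here $W_\pm^*f_n=e^{is_nD}W_\pm^*f$. The first term vanishes, since $W_+^*f=0$. The second has modulus at most
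$$
\|f\|\,\big\|\mathbf 1_{x>s_n}\,\chi(D)W_-^*f\big\|\to0 .
$$
So $\langle\chi(L)f,f\rangle=0$ for every $\chi$. By Lemma 4(a), the spectral measure of $f$ is then supported on a finite set. It has no atoms, so $f=0$. ∎

## 5. Solitons and radiation

We now apply Lemma 2 to two explicit paths. The corrector $h/2t$ in the first one is adapted from [GGM, Section 4].

**Proposition 6 (solitons).** *Let $\lambda,\varphi,p$ be as in Lemma 4(c). Then*
$$
\Big\|\langle\Pi u_0,\varphi\rangle\,\Omega_t\varphi-\frac i{x+2\lambda t+p}\Big\|\to0\qquad\text{as }|t|\to\infty .
$$

*Proof.* Let $\varepsilon>0$. The vector $(X^*+p)\varphi$ is orthogonal to $\varphi$, and $(L-\lambda)\mathcal C$ is dense in $\varphi^\perp$. Choose $h\in\mathcal C$ with $\|(X^*+p)\varphi-(L-\lambda)h\|\le\varepsilon$, and set
$$
k(\eta)=e^{i\eta(p+2\lambda t)}\Big(\varphi+\frac h{2t}\Big).
$$
Then $I_+k=e^{i\eta(p+2\lambda t)}I_+\varphi$, and
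$$
k'+iAk=ie^{i\eta(p+2\lambda t)}\Big[(X^*+p)\varphi-(L-\lambda)h+\frac{(X^*+p)h}{2t}\Big].
$$
Since $\operatorname{Im}p>0$, Lemmas 1 and 2 give
$$
\limsup_{|t|\to\infty}\Big\|\Omega_t\varphi-\frac{I_+\varphi}{2\pi}\,\frac i{x+2\lambda t+p}\Big\|\le\frac\varepsilon{\operatorname{Im}p}.
$$
Let $\varepsilon\to0$ and use (7). ∎

**Proposition 7 (radiation).** *For every $g\in L^2_+$,*
$$
\big\|\Omega_tW_\pm g-e^{itD^2}g\big\|\to0\qquad\text{as }t\to\pm\infty .
$$

*Proof.* All the operators are contractions, so we may assume $g\in\mathcal C$. Constants may depend on $g$. The sign $\pm$ is that of $t$, and the variables $s$ and $\eta$ are linked by $s=2t\eta$.

*Step 1: an exact identity.* Take
$$
k(\eta)=e^{it\eta^2}(S_\eta g)(\cdot+s),\qquad\text{that is,}\qquad \widehat{k(\eta)}(\xi)=e^{it\eta^2+2it\eta\xi}\,\hat g(\xi+\eta)\quad(\xi>0).
$$
This function of $(\eta,\xi)\in[0,\infty)^2$ is smooth, compactly supported, and annihilated by $\partial_\eta-\partial_\xi-2it\xi$. Thus $k'+i(X^*-2tD)k=0$, and
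$$
k(0)=g,\qquad I_+k(\eta)=e^{it\eta^2}\hat g(\eta),\qquad k'+iAk=2it\,Tk .
$$
Lemma 2 becomes
$$
e^{itD^2}g=\Omega_tg+i\int_0^{\pm\infty}e^{i\eta x+it\eta^2}\,\Omega_t\Pi\big[u_0\,(S_\eta g)(\cdot+s)\big]\,ds .
$$
We split off a constant function of $x$:
$$
(S_\eta g)(x+s)=\frac{c(\eta)}s+\rho_{t,s}(x),\qquad c(\eta)=\frac{i\hat g(\eta)}{2\pi}.
$$
In the contribution of this constant, the function $\Omega_t\Pi u_0$ factors out of the integral. Since $ds/s=d\eta/\eta$, we obtain
$$
e^{itD^2}g=\Omega_tg+i\int_0^{\pm\infty}e^{i\eta x+it\eta^2}\,\Omega_t\Pi[u_0\rho_{t,s}]\,ds-(\Omega_t\Pi u_0)\cdot e^{itD^2}D^{-1}g. \tag{12}
$$
The function $D^{-1}g$ is Schwartz, so $\|e^{itD^2}D^{-1}g\|_{L^\infty}\le C|t|^{-1/2}$. The last term of (12) is therefore $O(|t|^{-1/2})$ in $L^2$.

*Step 2: an integrable majorant.* Integrating by parts twice in $(S_\eta g)(y)=\frac1{2\pi}\int_0^\infty e^{iy\xi}\hat g(\xi+\eta)\,d\xi$ gives
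$$
|(S_\eta g)(y)|+|y\,(S_\eta g)(y)-c(\eta)|\le\frac C{\langle y\rangle},
$$
uniformly in $\eta\ge0$. With $y=x+s$ we have
$$
s\,\rho_{t,s}(x)=\big[y\,(S_\eta g)(y)-c(\eta)\big]-x\,(S_\eta g)(y),
$$
so $|s\,\rho_{t,s}(x)|\le C\langle x\rangle/\langle x+s\rangle$. If $|s|\le1$ and $|t|$ is large, then $c(\eta)=0$, so $|\rho_{t,s}(x)|\le C/\langle x+s\rangle$. Hence, for large $|t|$ and all $\pm s>0$,
$$
|\rho_{t,s}(x)|\le C\,\frac{\langle x\rangle}{\langle s\rangle\langle x+s\rangle}\le C\Big(\frac{\langle x\rangle}{\langle s\rangle\langle x+s\rangle}\Big)^{\sigma}.
$$
The second inequality holds because the fraction is at most $1$ and $\sigma\le1$. It follows that
$$
\|u_0\rho_{t,s}\|\le C\,\langle s\rangle^{-\sigma}\,\big\|\langle x+s\rangle^{-\sigma}\langle x\rangle^\sigma u_0\big\|_{L^2_x}. \tag{13}
$$
The right side does not depend on $t$. Since $2\sigma>1$, it is a product of two functions in $L^2(ds)$, and so it is integrable.

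*Step 3: the limit.* Fix $s$ and let $t\to\pm\infty$. Then $\eta\to0$, $t\eta^2\to0$, and eventually $c(\eta)=0$. So $u_0\rho_{t,s}\to u_0\,g(\cdot+s)$ in $L^2$. By Lemmas 1 and 3,
$$
\Big\|e^{i\eta x+it\eta^2}\,\Omega_t\Pi[u_0\rho_{t,s}]-\Omega_te^{-isL}\,\Pi[u_0\,g(\cdot+s)]\Big\|\to0 .
$$
By (11) and (13), dominated convergence applies to the integral of this norm in $s$. Comparing (12) with (10), we conclude that $e^{itD^2}g=\Omega_tW_\pm g+o(1)$ in $L^2$. ∎

## 6. Proof of the Theorem

Let $\lambda_1<\dots<\lambda_N$ be the negative eigenvalues of $L$, with normalized eigenfunctions $\varphi_j$. Define
$$
p_j=-\langle X^*\varphi_j,\varphi_j\rangle,\qquad g_\pm=W_\pm^*\Pi u_0,\qquad u_\infty^\pm=2\operatorname{Re}g_\pm. \tag{14}
$$
By (7), $0<\operatorname{Im}p_1<\dots<\operatorname{Im}p_N$ and $c_{p_j}=-2\lambda_j$. Since $\Pi u_0\in\operatorname{Dom}L$, the intertwining property gives $g_\pm\in H^1_+$.

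**Convergence in $L^2$.** Lemmas 4 and 5 give
$$
\Pi u_0=\sum_{j=1}^N\langle\Pi u_0,\varphi_j\rangle\varphi_j+W_\pm g_\pm .
$$
Apply $\Omega_t$. By (F3) and Propositions 6 and 7,
$$
r_\pm(t):=\Pi u(t)-\sum_{j=1}^N\frac i{x-c_{p_j}t+p_j}-e^{itD^2}g_\pm\longrightarrow0\quad\text{in }L^2\text{ as }t\to\pm\infty .
$$
We have $u=2\operatorname{Re}\Pi u$ and $R_p(y)=2\operatorname{Re}\frac i{y+p}$, and also $e^{t\partial_x|D|}u_\infty^\pm=2\operatorname{Re}e^{itD^2}g_\pm$. So the remainder in the Theorem is $2\operatorname{Re}r_\pm(t)$.

**Convergence in $H^1$.** It suffices to show that
$$
\sup_t\|\mathbf 1_{D>R}\,r_\pm(t)\|_{H^1}\to0\qquad\text{as }R\to\infty .
$$
The solitons and the free wave have this property, because the moduli of their Fourier transforms do not depend on $t$. For $\Pi u(t)$ we use (F2), in the spirit of the equicontinuity arguments of [KLV].

By (F1), $T_{u(t)}$ is bounded on $L^2_+$ and on $H^1_+$, uniformly in $t$. Writing $D=L_{u(t)}+T_{u(t)}$, we get
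$$
\|f\|_{H^n}\le C\big(\|L_{u(t)}^nf\|+\|f\|\big),\qquad f\in\operatorname{Dom}L_{u(t)}^n,\quad n=1,2,
$$
with $C$ independent of $t$. For $M\ge1$, apply the case $n=2$ to $\mathbf 1_{[-M,M]}(L_{u(t)})\Pi u(t)$, and the case $n=1$ to the rest of $\Pi u(t)$. By (F2),
$$
\sup_t\|\mathbf 1_{D>R}\,\Pi u(t)\|_{H^1}\le\frac{CM^2}R+C\Big(\int_{|\lambda|>M}\lambda^2\,d\mu(\lambda)\Big)^{1/2}.
$$
Here $\int\lambda^2d\mu=\|L\Pi u_0\|^2<\infty$. Let $R\to\infty$ and then $M\to\infty$. This proves the Theorem. ∎

## 7. Complement: the radiation profile in terms of Jost functions

This section is not needed for the Theorem. It checks that (14) agrees with the description in [GGM, Theorem 2.1].

The formula for $p_j$ is the same as there. The radiation profile is given there by
$$
\hat u_\infty^\pm(\lambda)=\int u_0(x)\,\overline{m_\mp(x,\lambda)}\,dx,\qquad\lambda>0, \tag{15}
$$
equivalently written with $\Pi u_0$ in place of $u_0$. Here $m_\mp(\cdot,\lambda)$ is the bounded solution of
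$$
(D-\lambda)m=\Pi(u_0m),\qquad \lim_{x\to\mp\infty}e^{-i\lambda x}m(x)=1. \tag{16}
$$
Under the hypotheses of [GGM], this solution is unique [BGGM, Theorem 26]. So it suffices to prove the following.

**Proposition 8.** *For almost every $\lambda>0$, problem (16) has a bounded solution for which the profile defined in (14) satisfies (15).*

*Proof.* We treat $W=W_+$; the other sign is symmetric. By intertwining, $W$ is bounded on $H^1_+$. Sobolev embedding and the Riesz representation theorem give a measurable kernel $m$ such that, for $g\in H^1_+$,
$$
Wg(x)=\frac1{2\pi}\int_0^\infty m(x,\lambda)\hat g(\lambda)\,d\lambda,\qquad \sup_x\int_0^\infty\frac{|m(x,\lambda)|^2}{\langle\lambda\rangle^2}\,d\lambda<\infty. \tag{17}
$$
By Fubini, for each $\phi\in L^1\cap L^2$,
$$
\widehat{W^*\Pi\phi}(\lambda)=\int\phi(x)\,\overline{m(x,\lambda)}\,dx\qquad\text{for a.e. }\lambda>0. \tag{18}
$$
The choice $\phi=u_0$ gives (15). It remains to verify (16).

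Since $u_0\in L^1\cap L^\infty$, (17) shows that for a.e. $\lambda$ we have $m(\cdot,\lambda)\in L^2_{\rm loc}$ and $F:=u_0\,m(\cdot,\lambda)\in L^1\cap L^2$.

For $\psi\in C_c^\infty(\mathbb R)$ we have $L\Pi\psi=\Pi(D\psi-u_0\Pi\psi)$. So (18) and $W^*L\Pi\psi=DW^*\Pi\psi$ give
$$
\int(D\psi-u_0\Pi\psi-\lambda\psi)\,\overline m\,dx=0\qquad\text{for a.e. }\lambda .
$$
Using a countable dense family of $\psi$, we get $(D-\lambda)m=\Pi F$ for a.e. $\lambda$. Hence, for some constant $a(\lambda)$,
$$
m=e^{i\lambda x}\Big(a(\lambda)+i\int_{-\infty}^xe^{-i\lambda y}F(y)\,dy\Big)-(D-\lambda)^{-1}(1-\Pi)F .
$$
The last term lies in $H^1$, because $\lambda>0$. So $m(\cdot,\lambda)$ is bounded, and $e^{-i\lambda x}m\to a(\lambda)$ as $x\to-\infty$.

Finally, let $g\in\mathcal C$. As $s\to+\infty$, the function $(W-1)e^{isD}g$ tends to $0$ in $L^2$ and stays bounded in $H^1$, so it tends to $0$ uniformly. Evaluating it at $x=-s$ gives
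$$
\int_0^\infty\big(e^{is\lambda}m(-s,\lambda)-1\big)\hat g(\lambda)\,d\lambda\to0 .
$$
The $L^2$ bound in (17) lets us pass to the limit under the integral. Thus $\int(a-1)\hat g\,d\lambda=0$ for all $g\in\mathcal C$, and $a=1$ almost everywhere. ∎
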